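\documentclass{article}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\im}{im}

\title{A short proof of the Ramsey--Dirac theorem\\ for bounded degree hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han, Im, Kim and Yang proved that an $n$-vertex $r$-uniform hypergraph with minimum vertex degree at least $\eps n^{r-1}$ and no $r$-partite hole of size $\alpha n$ contains every $n$-vertex linear hypertree of maximum degree at most $\Delta$, provided that $\alpha$ is small in terms of $r$, $\Delta$ and $\eps$.

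We give a short, self-contained proof. It consists of greedy choices followed by one round of vertex swaps. It treats all hypertrees alike, uses neither regularity nor randomness, and gives an explicit value of $\alpha$ which is polynomial in $\eps$. The same argument yields their theorems on loose Hamilton cycles, perfect matchings and rainbow hypertrees.
\end{abstract}

\section{Introduction}\label{sec:intro}

A minimum degree of $n/2$ forces a Hamilton cycle in an $n$-vertex graph by Dirac's theorem~\cite{Dirac}, and a minimum degree of $(1/2+o(1))n$ forces all bounded degree spanning trees by a theorem of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}. The extremal graphs for these results have large empty regions. Ramsey--Dirac theory, which began with work of Balogh, Molla and Sharifzadeh~\cite{BMS} on triangle factors, asks how far the degree can be lowered once such regions are forbidden. For connected spanning subgraphs one forbids large bipartite holes, that is, pairs of large sets with no edge between them. Any linear minimum degree is then enough. This was shown for Hamilton cycles by McDiarmid and Yolov~\cite{MY}, and for bounded degree spanning trees by Han, Hu, Ping, Wang, Wang and Yang~\cite{HHPWWY}.

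Han, Im, Kim and Yang~\cite{HIKY} extended both results to $r$-uniform hypergraphs, or \emph{$r$-graphs}. We write $\delta_1(G)$ and $\Delta(G)$ for the minimum and maximum vertex degree of an $r$-graph $G$. An edge \emph{crosses} a tuple $(X_1,\dots,X_r)$ of vertex sets, not necessarily disjoint, if it can be written as $\{x_1,\dots,x_r\}$ with $x_i\in X_i$ for all $i$. The \emph{$r$-partite hole number} $\alpha^*(G)$ is the largest $s$ for which some $r$-tuple of sets of size $s$ is crossed by no edge. A \emph{linear hypertree}, or simply a \emph{hypertree}, is an $r$-graph in which two edges share at most one vertex and any two vertices are joined by a unique path (see Section~\ref{sec:prelim}). The following is the main theorem of~\cite{HIKY}, with an explicit constant added.

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $\Delta\ge1$ be integers, let $0<\eps\le1$, and put
\[
\alpha=\alpha(r,\Delta,\eps)=\left(\frac{(\eps/2)^{\Delta}}{100(r\Delta)^6}\right)^{10}.
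\]
Every $n$-vertex $r$-graph $G$ with $\delta_1(G)\ge\eps n^{r-1}$ and $\alpha^*(G)<\alpha n$ contains every $n$-vertex linear hypertree $T$ with $\Delta(T)\le\Delta$.
\end{theorem}

The proof in~\cite{HIKY} distinguishes hypertrees with many pendant stars from those with many caterpillars. It relies on a decomposition theorem for hypertrees, the weak hypergraph regularity lemma, Montgomery's templates~\cite{Montgomery}, lattice-based absorption and Kim--Vu concentration. The proof for graphs in~\cite{HHPWWY} makes the same case distinction and also uses regularity. The purpose of this paper is to prove Theorem~\ref{thm:main} with none of these tools. The proof quotes nothing beyond elementary properties of hypertrees.

Two further theorems of~\cite{HIKY} follow with a few more lines. A \emph{loose Hamilton cycle} is a cyclic sequence of edges covering all vertices, in which consecutive edges share exactly one vertex and all other pairs are disjoint.

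\begin{theorem}\label{thm:cycle}
For all $r\ge2$ and $0<\eps\le1$ there is $\alpha>0$ such that every $n$-vertex $r$-graph $G$ with $\delta_1(G)\ge\eps n^{r-1}$ and $\alpha^*(G)<\alpha n$ has a loose Hamilton cycle if $(r-1)\mid n$, and a perfect matching if $r\mid n$.
\end{theorem}

\subsection{Randomly perturbed graphs}

For large $C$, the random $r$-graph with edge probability $C/n^{r-1}$ has no $r$-partite hole of size $\alpha n$ with high probability. So, as observed in~\cite{HIKY}, the theorems above apply to its union with any $r$-graph of minimum degree at least $\eps n^{r-1}$. For $r=2$, bounded degree spanning trees in this model were first found by Krivelevich, Kwan and Sudakov~\cite{KKS}. B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP} gave another proof by swapping vertices. B\"ottcher, Han, Kohayakawa, Montgomery, Parczyk and Person~\cite{BHKMPP} developed this technique to find all such trees simultaneously. In method, these last two papers are the closest to ours, and Section~\ref{sec:outline} says what we take from them. Absorbers of a related kind have been used for hypertrees under Dirac-type conditions in~\cite{PSS,PP}.

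\subsection{Rainbow version}

Let $G_1,\dots,G_s$ be $r$-graphs on a common vertex set. A copy of a hypergraph is \emph{rainbow} if its edges can be taken from distinct members of this system. Dirac-type results for such systems go back to Joos and Kim~\cite{JK}. We also recover the following theorem of~\cite{HIKY}.

\begin{theorem}\label{thm:rainbow}
For all $r\ge2$, $\Delta\ge1$ and $0<\eps\le1$ there is $\alpha>0$ with the following property. Let $s=(n-1)/(r-1)$, and let $G_1,\dots,G_s$ be $r$-graphs on the same $n$ vertices with $\delta_1(G_i)\ge\eps n^{r-1}$ and $\alpha^*(G_i)<\alpha n$ for all $i$. Then every $n$-vertex linear hypertree $T$ with $\Delta(T)\le\Delta$ has a rainbow copy.
\end{theorem}

As in~\cite{HIKY}, this is deduced from a bipartite version of Theorem~\ref{thm:main}. We state and prove that version in Section~\ref{sec:bipartite}.

\section{Outline of the proof}\label{sec:outline}

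We follow the absorption and reservoir method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Suppose that a map $\varphi$ places part of $T$ in $G$. A vertex $v$ of $G$ \emph{fits} a vertex $a$ of $T$ if all edges at $a$ are mapped onto edges of $G$ when $\varphi(a)$ is replaced by $v$. There are four steps.

\begin{enumerate}[label={\bfseries A\arabic*}]
\item\label{A1} Embed a small subtree containing a set $A$ such that every unused vertex $v$ fits linearly many vertices of $A$. Let $B(v)$ be the set of their images. Then $v$ can be traded for any vertex of $B(v)$.
\item\label{A2} Enlarge the subtree, leaving a much smaller set $X$ of its vertices vacant. Give each neighbour $y$ of a vacant vertex $x$ an arbitrary provisional image $\varphi(y)$. Place the edges at $y$ which avoid $x$ so that a constant fraction of $B(\varphi(y))$ could serve as the image of $y$.
\item\label{A3} Embed the rest of $T$ greedily. Exactly $|X|$ vertices of $G$ are left over, and we assign them to $X$ arbitrarily.
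\item\label{A4} Each $x\in X$ and each of its neighbours now has a linear-size list of vertices for which its image can be traded. Use the hole condition to find the edges at $x$ within these lists, and make the trades.
\end{enumerate}

The sets $B(v)$ come from~\cite{BMPP,BHKMPP}. From~\cite{BHKMPP} we also take the plan of growing a subtree out of distant stars joined by short paths. That paper needs, for every pair $u,v$, many vertices of $B(v)$ adjacent to $u$. It obtains them by sampling stars from an expander of bounded degree, which our hypotheses do not supply. The main new point here is that \ref{A2} and \ref{A4} remove this need. Every vertex of an edge at $x$ is movable, so the edge can be chosen at the very end, when the hole condition applies to it directly.

In \ref{A1} there is a second difficulty, since for $r\ge3$ the link of a vertex may be disjoint from all other links. We handle it with the standard multiplicative weights rule (see~\cite{AHK}). A vertex which fits too few vertices of $A$ becomes heavy, and if it remains so it is itself used in the embedding.

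For \ref{A3}, we follow~\cite{HIKY} in falling back on a reservoir when the hole condition gives no edge, and the paths of length three in Lemma~\ref{lem:connect} appear there too. However, we need no decomposition of $T$. The set of free vertices only shrinks, so all vertices at which the greedy algorithm is ever stuck lie in a single hole. This is in the spirit of the depth-first search argument for long paths in~\cite{BKS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}

The \emph{link} of a vertex $v$ of $G$ is $N_G(v)=\{e\setminus\{v\}: v\in e\in E(G)\}$. A \emph{path} of length $\ell$ is a sequence of edges $e_1,\dots,e_\ell$ in which consecutive edges share exactly one vertex and all other pairs are disjoint. It \emph{joins} distinct vertices $u$ and $v$, its \emph{ends}, if $u$ lies only in $e_1$ and $v$ lies only in $e_\ell$. Its other vertices are \emph{internal}. An \emph{embedding} is an injection which maps edges onto edges. For a weight function $\omega$ we write $\omega(U)=\sum_{v\in U}\omega(v)$.

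Until Section~\ref{sec:bipartite}, we fix $r,\Delta,\eps$ and $G$ as in Theorem~\ref{thm:main} and write $V=V(G)$. Put
\[
D=r\Delta,\qquad \eta=(\eps/2)^\Delta,\qquad \gamma=\frac{\eta}{100D^6},
\]
so that $\alpha=\gamma^{10}$, and put
\[
t=\lceil\gamma n\rceil,\qquad h=\lceil\gamma^3n\rceil,\qquad k=\lceil\gamma^4n\rceil,\qquad m=\lceil\gamma^{10}n\rceil .
\]
These will be the sizes of $A$, of $X$, of the reservoir, and of a forbidden hole. The assumption on $\alpha^*(G)$ is used in the following form.
\begin{equation}\label{eq:hole}
\text{Any $r$ subsets of $V$, each of size at least $m$, are crossed by an edge of $G$.}
\end{equation}

No edge crosses $(\{v\},\dots,\{v\})$, so $\alpha^*(G)\ge1$ and $n>\gamma^{-10}$. Hence each ceiling above at most doubles its argument, and $\log_2n\le2\sqrt n\le2\gamma^5n$. It follows that
\begin{align}
\frac{\eps k}{4}-\log_2n&\ge\gamma^5n\ge(\Delta+3)m, & rk+m&\le h\le t,\label{eq:num1}\\
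\eta\Big(\frac{\eta t}{2}-\log_2n\Big)&\ge\frac{\eta^2\gamma n}{4}\ge2D^2h, & 20D^2t&\le\frac{\eps n}{5D^4}.\label{eq:num2}
\end{align}
In particular, $D$ and $rk$ are at most $\eps n/4$.

The minimum degree condition enters through one averaging lemma.

\begin{lemma}\label{lem:average}
Let $\omega\colon V\to\mathbb R_{\ge0}$, let $W\subseteq V$, and let $d\ge0$ be an integer with $|W|+rd\le\eps n/2$. Then there are pairwise disjoint $(r-1)$-sets $f_1,\dots,f_d\subseteq V\setminus W$ such that
\[
\omega\big(\{v\in V: f_1,\dots,f_d\in N_G(v)\}\big)\ge(\eps/2)^d\,\omega(V).
\]
\end{lemma}

\begin{proof}
Suppose that $f_1,\dots,f_{i-1}$ have been chosen. Let $C$ be the set of vertices whose links contain all of them, and let $W'=W\cup f_1\cup\dots\cup f_{i-1}$. At most $|W'|n^{r-2}\le\eps n^{r-1}/2$ members of any link meet $W'$, so at least $\eps n^{r-1}/2$ members avoid $W'$. There are at most $n^{r-1}$ subsets of $V\setminus W'$ of size $r-1$. By averaging, one of them, $f_i$, satisfies $\omega(\{v\in C:f_i\in N_G(v)\})\ge(\eps/2)\,\omega(C)$.
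\end{proof}

\subsection{Reservoirs and paths}

\begin{lemma}\label{lem:reservoir}
For every $W\subseteq V$ with $|W|\le\eps n/4$, there is a family $\cR$ of $k$ pairwise disjoint $(r-1)$-subsets of $V\setminus W$ such that $|\cR\cap N_G(v)|\ge(\Delta+3)m$ for all $v\in V$.
\end{lemma}

\begin{proof}
We add sets to $\cR$ one at a time, and give each vertex $v$ the weight $2^{-|\cR\cap N_G(v)|}$. By Lemma~\ref{lem:average} with $d=1$, we can choose the next set, disjoint from $W$ and the earlier sets, so that the vertices having it in their links carry at least an $\eps/2$ fraction of the total weight. The weights of these vertices are halved. Thus after $k$ steps the total weight is at most $n(1-\eps/4)^k\le n2^{-\eps k/4}$. The same bound holds for the weight of each vertex $v$, so $|\cR\cap N_G(v)|\ge\eps k/4-\log_2n$. Now apply~\eqref{eq:num1}.
\end{proof}

\begin{lemma}\label{lem:connect}
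Let $\cR$ be a family of pairwise disjoint $(r-1)$-subsets of $V$, and let $u,v\notin\bigcup\cR$ be distinct vertices, each having at least $3m$ members of $\cR$ in its link. Then $u$ and $v$ are joined by a path of length three whose internal vertices lie in $\bigcup\cR$.
\end{lemma}

\begin{proof}
Take disjoint subfamilies $\cR_1,\cR_2,\cR_3$ of $\cR$, each of size $m$, with $\cR_1\subseteq N_G(u)$ and $\cR_2\subseteq N_G(v)$. Form $X_i$ by taking one vertex from each member of $\cR_i$. By~\eqref{eq:hole}, some edge $e$ crosses $(X_1,X_2,X_3,\dots,X_3)$, where $X_3$ occurs $r-2$ times. For $i=1,2$, let $f_i$ be the member of $\cR_i$ which meets $e$. Then $\{u\}\cup f_1$, $e$, $f_2\cup\{v\}$ is the required path.
\end{proof}

\subsection{Hypertrees}

Let $T$ be a hypertree with $\Delta(T)\le\Delta$. A \emph{subtree} is a connected subhypergraph $S$ of $T$, possibly a single vertex. Since $T$ is connected and has no cycles, the edges outside $S$ can be ordered so that each meets the union of $S$ and the earlier edges in exactly one vertex. A vertex of $S$ is a \emph{boundary} vertex if it lies in an edge outside $S$, and an \emph{inner} vertex otherwise.

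The \emph{distance} between two vertices is the length of the path joining them, and vertices at distance one are \emph{neighbours}. At most $D^j$ vertices are within distance $j$ of a given vertex $x$, and we write $T_j(x)$ for the subtree which they induce. Thus $T_1(x)$ consists of the edges at $x$, which are disjoint apart from $x$. To obtain $T_2(x)$ we add, for each neighbour $y$ of $x$, the edges $e$ with $y\in e$ and $x\notin e$. The resulting sets $e\setminus\{y\}$ partition the set of vertices at distance two from $x$.

\begin{lemma}\label{lem:far}
Let $S$ be a subtree of $T$ with $D^4|V(S)|<|V(T)|$, and let $j\in\{1,2\}$. Then there are a vertex $x$, with $T_j(x)$ disjoint from $S$, and a path $P$ of length three which meets $S$ exactly in one end and $T_j(x)$ exactly in the other end. The latter end is at distance $j$ from $x$.
\end{lemma}

\begin{proof}
Some vertex is at distance at least five from $S$, so some vertex $x$ is at distance exactly $j+3$ from $S$. Let $P$ consist of the first three edges of the shortest path from $S$ to $x$.
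\end{proof}

\section{A proof of the main theorem}\label{sec:main}

The following definition describes the outcome of \ref{A1} and \ref{A2}.

\begin{defn}\label{def:frame}
A \emph{frame} in a hypertree $T$ is a triple $(S,X,\varphi)$, where $S$ is a subtree with at most $\eps n/4$ vertices, $X$ is a set of $h$ inner vertices of $S$, and $\varphi\colon V(S)\setminus X\to V$ is an injection. We do not require $\varphi$ to preserve edges. The frame is \emph{absorbing} if, for every set $U\subseteq V\setminus\im\varphi$ of size $h$, there is an embedding $\psi$ of $S$ in $G$ with image $U\cup\im\varphi$ which agrees with $\varphi$ on the boundary vertices of $S$.
\end{defn}

Step \ref{A3} is the next lemma, which is proved in Section~\ref{sec:almost}. Its last sentence is needed only for Hamilton cycles.

\begin{lemma}\label{lem:almost}
Let $(S,X,\varphi)$ be a frame in a hypertree $T$ with $|V(T)|\le n$ and $\Delta(T)\le\Delta$. Then $\varphi$ extends to an injection $\varphi'\colon V(T)\setminus X\to V$ which maps every edge outside $S$ onto an edge of $G$. Moreover, any two vertices of $\im\varphi'$ are joined by a path of length three with no internal vertex in $\im\varphi'$.
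\end{lemma}

The other three steps are carried out in Section~\ref{sec:absorb}, where we prove the following.

\begin{lemma}\label{lem:absorb}
Let $T$ be a hypertree with $|V(T)|\ge n$ and $\Delta(T)\le\Delta$, and let $z\in V(T)$. Then $T$ has an absorbing frame $(S,X,\varphi)$ with $z\in V(S)$.
\end{lemma}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an absorbing frame $(S,X,\varphi)$ in $T$, and extend $\varphi$ to $\varphi'$ by Lemma~\ref{lem:almost}. The set $U=V\setminus\im\varphi'$ has size $h$, so Definition~\ref{def:frame} gives an embedding $\psi$ of $S$. The map which equals $\psi$ on $V(S)$ and $\varphi'$ elsewhere is a bijection from $V(T)$ to $V$. It preserves the edges of $S$. It also preserves the other edges, since these meet $S$ only in boundary vertices, where $\psi=\varphi'$.
\end{proof}

\subsection{Cycles and matchings}

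\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
For the cycle, take $\Delta=2$. Apply Lemma~\ref{lem:absorb} to a path with $2n$ edges, with $z$ in a middle edge. Then $S$ is a subpath whose boundary consists of two ends of $S$. Regard $S$ as a subpath, with these ends, of the loose cycle on $n$ vertices. From this cycle delete a path of length three which is disjoint from $S$, keeping only its ends $p$ and $q$. What remains is a path $T$ in which $(S,X,\varphi)$ is an absorbing frame. By Lemma~\ref{lem:almost}, we can extend $\varphi$ to $\varphi'$ and then join $\varphi'(p)$ to $\varphi'(q)$ by a path of length three through new vertices. Exactly $h$ vertices of $G$ remain, and we absorb them as above.

For the matching, take $\alpha=\alpha(r,2,\eps/2)/2$. Greedily remove the vertices of at most $r-2$ disjoint edges of $G$ so that $rs$ vertices remain, where $s\equiv1\pmod{r-1}$. The remaining $r$-graph satisfies the hypotheses of Theorem~\ref{thm:main} with $\Delta=2$ and with $\eps/2$ in place of $\eps$. So it suffices to find a hypertree of maximum degree at most two with a perfect matching of size $s$. Start with a single edge. Repeatedly attach a new edge at a vertex of degree one, and then a further new edge at each of its $r-1$ new vertices. Each repetition adds $r-1$ edges to the perfect matching.
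\end{proof}

\section{Finding almost spanning hypertrees}\label{sec:almost}

\begin{proof}[Proof of Lemma~\ref{lem:almost}]
Take $\cR$ from Lemma~\ref{lem:reservoir} with $W=\im\varphi$. At any stage, let $F$ be the set of vertices outside $\bigcup\cR$ which are not yet images. There are never more than $n-h$ images, so $|F|\ge h-rk\ge m$ throughout, by~\eqref{eq:num1}.

Process the edges outside $S$ in an order in which each edge $e$ meets $S$ and the earlier edges in a single vertex $p$. The vertices of $X$ are inner, so $p$ already has an image $u$. If some member of $N_G(u)$ is contained in $F$, map $e\setminus\{p\}$ onto it. Otherwise call $u$ \emph{stuck}, and map $e\setminus\{p\}$ onto an unused member of $\cR\cap N_G(u)$.

To see that this is possible, let $Z$ be the set of vertices declared stuck so far. Since $F$ only shrinks, no edge crosses $(Z,F,\dots,F)$, and so $|Z|<m$ by~\eqref{eq:hole}. Each stuck vertex consumes at most $\Delta$ members of $\cR$. Hence every vertex has at least $3m$ unused members of $\cR$ in its link at all times. So the process can be completed, and Lemma~\ref{lem:connect}, applied to the unused members of $\cR$, gives the last assertion.
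\end{proof}

\section{Finding an absorbing frame}\label{sec:absorb}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Start with $S$ equal to the single vertex $z$, and choose $\varphi(z)$ arbitrarily. A vertex of $G$ is \emph{used} if it is in the current image of $\varphi$. We enlarge $S$ in $t$ rounds with $j=1$, followed by $h$ rounds with $j=2$. Each round has the following form.
\begin{enumerate}[label={\bfseries B\arabic*}]
\item Take $x$ and $P$ from Lemma~\ref{lem:far}. Call the vertices at distance less than $j$ from $x$ \emph{special}.
\item\label{B2} Extend $\varphi$ injectively to $T_j(x)$ by the rule given below. When $j=2$, the vertex $x$ receives no image.
\item Map $P$ onto a path of $G$ which joins the images of its ends and has unused internal vertices. Add $P$ and $T_j(x)$ to $S$.
\end{enumerate}
A special vertex does not lie on the path $P$ of its own round. Afterwards it is an inner vertex of $S$, so it lies on no later path $P$ either. In particular, the ends of $P$ always have images.

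A round adds at most $D^2+3r\le4D^2$ vertices. By~\eqref{eq:num2}, even after $4t$ rounds we would have
\begin{equation}\label{eq:size}
|V(S)|\le20D^2t\le\frac{\eps n}{5D^4}.
\end{equation}
So Lemma~\ref{lem:far} always applies. Likewise, Lemma~\ref{lem:average} (for $d\le\Delta$) and Lemma~\ref{lem:reservoir} always apply with $W$ the set of used vertices. The latter, together with Lemma~\ref{lem:connect}, provides the image of $P$. It remains to give the rules for~\ref{B2} and to check that the resulting frame is absorbing.

\medskip
\noindent\textbf{The rounds with $j=1$.}
Let $A$ be the set of vertices $x$ from the rounds of this kind completed so far. For $v\in V$, define
\[
B(v)=\big\{\varphi(a): a\in A,\text{ and }\varphi(e\setminus\{a\})\in N_G(v)\text{ for every edge $e$ of $T$ containing $a$}\big\}.
\]
Give $v$ the weight $2^{-|B(v)|}$ if it is unused, and the weight $0$ otherwise. The total weight is positive, and no weight ever increases.

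In a new round, let $d$ be the degree of $x$. Lemma~\ref{lem:average} gives disjoint sets $f_1,\dots,f_d$ of unused vertices such that $C=\{v:f_1,\dots,f_d\in N_G(v)\}$ carries at least an $\eta$ fraction of the total weight. In particular $C$ contains an unused vertex, and it lies in no $f_i$. Map $x$ to this vertex, and map the $d$ sets $e\setminus\{x\}$, for the edges $e$ at $x$, onto $f_1,\dots,f_d$. This embeds $T_1(x)$.

For every $v\in C$, the set $B(v)$ gains the element $\varphi(x)$, so the weight of $v$ is at least halved. Thus after $t$ rounds the total weight is at most $n(1-\eta/2)^t\le n2^{-\eta t/2}$. Every vertex $v$ which is unused at this point therefore has $|B(v)|\ge\eta t/2-\log_2n$, and \eqref{eq:num2} gives
\begin{equation}\label{eq:B}
\eta\,|B(v)|\ge2D^2h .
\end{equation}
From now on, $A$ and the sets $B(v)$ are fixed.

\medskip
\noindent\textbf{The rounds with $j=2$.}
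Let $X$ be the set of the $h$ vertices $x$ chosen in these rounds. In the round of $x$, treat the neighbours $y$ of $x$ one at a time. First let $\varphi(y)$ be any unused vertex. Let $e_1,\dots,e_d$ be the edges which contain $y$ but not $x$, where possibly $d=0$. Apply Lemma~\ref{lem:average} with $\omega$ the indicator function of $B(\varphi(y))$, and map each $e_i\setminus\{y\}$ onto the resulting set $f_i$. Define the \emph{list} of $y$ to be
\[
L(y)=\{w\in B(\varphi(y)): f_1,\dots,f_d\in N_G(w)\}.
\]
By Lemma~\ref{lem:average} and~\eqref{eq:B}, we have $|L(y)|\ge\eta|B(\varphi(y))|\ge2D^2h$.

After the last round, $(S,X,\varphi)$ is a frame. Let $Y$ consist of the vertices of $X$ and their neighbours. Then $|Y|\le Dh$, and the set of special vertices is $A\cup Y$.

\medskip
\noindent\textbf{Absorbing a set $U$.}
Let $U$ be a set of $h$ unused vertices. Extend $\varphi$ by an arbitrary bijection from $X$ to $U$, and put $L(x)=B(\varphi(x))$ for $x\in X$. By~\eqref{eq:B}, every $y\in Y$ now has a list $L(y)\subseteq B(\varphi(y))$ of size at least $2D^2h$. We claim that there are distinct vertices $w_y\in L(y)$, for $y\in Y$, such that
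\begin{equation}\label{eq:star}
\{w_y:y\in e\}\in E(G)\quad\text{for every edge $e$ of $T$ which meets $X$.}
\end{equation}

Consider the vertices $x\in X$ in turn. Since $2D^2h\ge|Y|+D\Delta m$, we can choose pairwise disjoint sets $L'(y)\subseteq L(y)$ of size $\Delta m$, for the vertices $y$ of $T_1(x)$, which avoid all previously selected vertices. By~\eqref{eq:hole}, for each edge $e$ at $x$, fewer than $m$ vertices of $L'(x)$ lie in no edge of $G$ crossing $(L'(y):y\in e)$. There are at most $\Delta$ edges at $x$, so some $w_x\in L'(x)$ lies in such a crossing edge for every $e$. These crossing edges determine $w_y$ for the neighbours $y$ of $x$. This proves the claim.

For $y\in Y$, let $a_y\in A$ be the vertex with $\varphi(a_y)=w_y$. The vertices $a_y$ are distinct. Obtain $\psi$ from $\varphi$ by swapping the images of $y$ and $a_y$ for every $y\in Y$, so that
\[
\psi(y)=w_y\qquad\text{and}\qquad\psi(a_y)=\varphi(y).
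\]
Then $\psi$ is an injection with the required image. It differs from $\varphi$ only at special vertices, which are inner vertices of $S$. Finally, every edge $e$ of $S$ is of one of the following four kinds.
\begin{enumerate}[label={\bfseries C\arabic*}]
\item The edge $e$ belongs to one of the paths $P$. It has no special vertex, so $\psi(e)=\varphi(e)\in E(G)$.
\item The edge $e$ contains a vertex $a\in A$ and no other special vertex. If $a$ was not swapped, then $\psi(e)=\varphi(e)\in E(G)$. If $a=a_y$, then $\psi(e)=\{\varphi(y)\}\cup\varphi(e\setminus\{a\})$. This is an edge because $\varphi(a)=w_y\in B(\varphi(y))$.
\item The edge $e$ meets $X$. Then $\psi(e)\in E(G)$ by~\eqref{eq:star}.
\item The edge $e$ contains a vertex $y\in Y\setminus X$ and no other special vertex. Then $\psi(e)=\{w_y\}\cup\varphi(e\setminus\{y\})$. This is an edge because $w_y\in L(y)$.
\end{enumerate}
Hence $\psi$ is an embedding of $S$, and the frame is absorbing.
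\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:cycle}.

\section{The bipartite version}\label{sec:bipartite}

For a tuple $\cV$ of $r$ vertex sets, define $\alpha^*_{\cV}(G)$ in the same way as $\alpha^*(G)$, but with $X_i$ required to lie in the $i$th set of $\cV$.

\begin{theorem}\label{thm:bipartite}
Let $r\ge3$ and $\alpha=\alpha(r,\Delta,\eps)$. Let $G$ be an $n$-vertex $r$-graph with a vertex partition $V_1\cup V_2$ such that every edge has exactly one vertex in $V_2$. Suppose that $\delta_1(G)\ge\eps n^{r-1}$ and $\alpha^*_{\cV}(G)<\alpha n$, where $\cV=(V_1,\dots,V_1,V_2)$. Let $T$ be a hypertree with $\Delta(T)\le\Delta$ and a vertex partition $Q_1\cup Q_2$ with $|Q_i|=|V_i|$. Suppose that every edge of $T$ has exactly one vertex in $Q_2$, and that all vertices of $Q_2$ have degree one. Then some embedding of $T$ in $G$ maps $Q_i$ onto $V_i$ for $i=1,2$.
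\end{theorem}

\begin{proof}
Say that the vertices of $V_i\cup Q_i$ have \emph{type} $i$. We repeat the proof of Theorem~\ref{thm:main} with maps which preserve types, and list the points at which types matter.

Since $r\ge3$, we again have $\alpha^*_{\cV}(G)\ge1$, so \eqref{eq:num1} and~\eqref{eq:num2} hold. Statement~\eqref{eq:hole} holds for $r-1$ subsets of $V_1$ and one subset of $V_2$. The degree condition gives $|V_1|,|V_2|\ge\eps n$, so unused vertices of both types exist while the frame is being built. If $y\in e\in E(T)$ and $v\in V(G)$ has the type of $y$, then $e\setminus\{y\}$ can be mapped onto any member of $N_G(v)$ preserving types. Lemma~\ref{lem:average} is unchanged, and we always apply it to a non-zero weight supported on one type.

\emph{Reservoirs and paths.} In Lemma~\ref{lem:reservoir}, put weights only on $V_1$. The conclusion then holds for all $v\in V_1$, and every member of $\cR$ contains both types. In Lemma~\ref{lem:connect}, for $u,v\in V_1$, choose $X_1,X_2,X_3$ inside $V_1$, and replace the last set of the tuple by the set of type~2 vertices in the members of $\cR_3$. The ends and the degree two vertices of the resulting path have type~1. So any path of length three in $T$ with ends of type~1 can be mapped onto it preserving types.

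\emph{The frame.} Choose $z$ of type~1. Each end of a path $P$ is $z$ or has degree at least two in $T$, so it has type~1. In Lemma~\ref{lem:far} we may prescribe the type of $x$. Indeed, the last edge of the path from $S$ to $x$ has vertices of both types at distance $j+3$ from $S$. For each type, run $t$ rounds with $j=1$ in which $x$ has that type and the weights are restricted to that type. Then~\eqref{eq:B} holds for all unused $v$, and the vertices of $B(v)$ have the type of $v$. Next, for each type, run $h$ rounds with $j=2$ in which $x$ has that type. There are at most $4t$ rounds in all, so~\eqref{eq:size} holds. Now $X$ has $h$ vertices of each type, and we absorb sets $U$ with $h$ vertices of each type. We have $|Y|\le2Dh$, so still $2D^2h\ge|Y|+D\Delta m$. Each list $L(y)$ consists of vertices of the type of $y$. Hence \eqref{eq:hole} applies to the tuples $(L'(y):y\in e)$, and the swaps preserve types.

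\emph{The greedy extension.} In Section~\ref{sec:almost}, the vertex $p$ has degree at least two, so $Z\subseteq V_1$. At least $h$ vertices of each type are never used, so $|F\cap V_i|\ge m$ for $i=1,2$. Applying~\eqref{eq:hole} to $(Z,F\cap V_1,\dots,F\cap V_1,F\cap V_2)$ gives $|Z|<m$ as before. Exactly $h$ vertices of each type are left over, and the frame absorbs them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rainbow}]
We use the reduction from~\cite{HIKY}, with $\alpha=\alpha(r+1,\Delta,\eps/(r2^r))$. Let $V_1$ be the common vertex set, and let $V_2=\{c_1,\dots,c_s\}$ consist of new vertices. Let $H$ be the $(r+1)$-graph with edges $e\cup\{c_i\}$ for all $i$ and all $e\in E(G_i)$. It has $N=n+s\le2n$ vertices. As $s\ge n/r$ and each $G_i$ has at least $\eps n^r/r$ edges, we have $\delta_1(H)\ge\eps n^r/r\ge\eps N^r/(r2^r)$. Also $\alpha^*_{\cV}(H)\le\max_i\alpha^*(G_i)<\alpha N$. Add a new vertex to each edge of $T$, and let $Q_2$ be the set of these $s$ vertices. Theorem~\ref{thm:bipartite} embeds the resulting hypertree in $H$ with $Q_2$ mapped onto $V_2$, and this is a rainbow copy of $T$.
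\end{proof}

\begin{thebibliography}{99}

\bibitem{AHK} S.~Arora, E.~Hazan and S.~Kale, The multiplicative weights update method: a meta-algorithm and applications, \emph{Theory Comput.} 8 (2012), 121--164.

\bibitem{BMS} J.~Balogh, T.~Molla and M.~Sharifzadeh, Triangle factors of graphs without large independent sets and of weighted graphs, \emph{Random Structures Algorithms} 49 (2016), 669--693.

\bibitem{BKS} I.~Ben-Eliezer, M.~Krivelevich and B.~Sudakov, The size Ramsey number of a directed path, \emph{J. Combin. Theory Ser. B} 102 (2012), 743--755.

\bibitem{BHKMPP} J.~B\"ottcher, J.~Han, Y.~Kohayakawa, R.~Montgomery, O.~Parczyk and Y.~Person, Universality for bounded degree spanning trees in randomly perturbed graphs, \emph{Random Structures Algorithms} 55 (2019); arXiv:1802.04707.

\bibitem{BMPP} J.~B\"ottcher, R.~Montgomery, O.~Parczyk and Y.~Person, Embedding spanning bounded degree graphs in randomly perturbed graphs, \emph{Mathematika} 66 (2020); arXiv:1802.04603.

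\bibitem{Dirac} G.~A.~Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{HHPWWY} J.~Han, J.~Hu, L.~Ping, G.~Wang, Y.~Wang and D.~Yang, Spanning trees in graphs without large bipartite holes, \emph{Combin. Probab. Comput.} 33 (2024); arXiv:2302.03966.

\bibitem{HIKY} J.~Han, S.~Im, J.~Kim and D.~Yang, Ramsey--Dirac theory for bounded degree hypertrees, arXiv:2411.17996 (2024).

\bibitem{JK} F.~Joos and J.~Kim, On a rainbow version of Dirac's theorem, \emph{Bull. Lond. Math. Soc.} 52 (2020), 498--504.

\bibitem{KSS} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, Proof of a packing conjecture of Bollob\'as, \emph{Combin. Probab. Comput.} 4 (1995), 241--255.

\bibitem{KKS} M.~Krivelevich, M.~Kwan and B.~Sudakov, Bounded-degree spanning trees in randomly perturbed graphs, \emph{SIAM J. Discrete Math.} 31 (2017), 155--171.

\bibitem{MY} C.~McDiarmid and N.~Yolov, Hamilton cycles, minimum degree, and bipartite holes, \emph{J. Graph Theory} 86 (2017), 277--285.

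\bibitem{Montgomery} R.~Montgomery, Spanning trees in random graphs, \emph{Adv. Math.} 356 (2019), 106793.

\bibitem{PSS} M.~Pavez-Sign\'e, N.~Sanhueza-Matamala and M.~Stein, Dirac-type conditions for spanning bounded-degree hypertrees, arXiv:2012.09824.

\bibitem{PP} Y.~Pehova and K.~Petrova, Embedding loose spanning trees in 3-uniform hypergraphs, arXiv:2301.09630.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\end{thebibliography}

\end{document}
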